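\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thma*}{Theorem A}
\newtheorem*{thmb*}{Theorem B}

\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}

\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
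\newcommand{\scrC}{\mathscr C}
\newcommand{\scrE}{\mathscr E}
\newcommand{\scrF}{\mathscr F}
\newcommand{\scrH}{\mathscr H}
\newcommand{\scrO}{\mathscr O}
\newcommand{\scrQ}{\mathscr Q}
\newcommand{\scrR}{\mathscr R}
\newcommand{\scrS}{\mathscr S}
\newcommand{\scrU}{\mathscr U}
\newcommand{\scrV}{\mathscr V}
\newcommand{\scrY}{\mathscr Y}
\newcommand{\Mbar}{\overline{M}_{0,b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}

\title{Torsion classes of quadratic rings and subvarieties of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the moduli space of hyperelliptic curves of genus $g$ with a line bundle of odd order $N \geq 7$, we show that every subvariety of codimension less than $\varepsilon g-1$ is of general type, where $\varepsilon>0$ is an absolute constant. Consequently, any parametrization of such torsion classes by orbits misses a fixed positive proportion of the moduli in large genus.
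\end{abstract}

\maketitle

Ideal classes of order $3$ in quadratic rings come from binary cubic forms. If $ax^3+3bx^2y+3cxy^2+dy^3$ has (reduced) discriminant $\Delta$, then
\[ (a^2d-3abc+2b^3)^2-\Delta a^2=4(b^2-ac)^3, \]
and this identity exhibits an ideal of norm $b^2-ac$ whose cube is principal. Bhargava \cite{Bhargava} made the construction into a bijection. Since the four coefficients are free, the classes can be counted, and this is the source of the theorem of Davenport--Heilbronn \cite{DH}.

For large odd $N$, the known constructions reach much less. Cohen--Lenstra \cite{CL} predict that a positive proportion of the imaginary quadratic fields with $|\Delta| \leq X$ have a class of order $N$, while solving $x^2-\Delta z^2=4y^N$ has produced $X^{1/2+O(1/N)}$ of them (Soundararajan \cite{Sound}). How much of the $N$-torsion can a parametrization reach?

The question becomes a geometric one on changing the base. Quadratic rings and their discriminants make sense over any scheme (Voight \cite{Voight}), and so does Gauss's description of their ideal classes by binary quadratic forms (Wood \cite{Wood}). We take the base $\PP^1$ over $\C$. A quadratic $\scrO_{\PP^1}$-algebra with squarefree discriminant of degree $2g+2$ is a hyperelliptic curve $C$ of genus $g$, and its class group is $\Pic(C)$. For a finite abelian group $A$, let
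\[ \scrH_g(A)=\{(C,\lambda) : \lambda \colon A \hookrightarrow \Pic(C)\}/\!\simeq \]
be the coarse moduli space; it has dimension $2g-1$. In the analogy between $\Z$ and $\mathbb F_q[x]$, the bound $X$ corresponds to $q^{2g}$, so a family of dimension $2\theta g$ corresponds to $X^\theta$ fields. (For $q$ large, Landesman--Levy \cite{LandesmanLevy} have computed Cohen--Lenstra moments over function fields by topological methods, with no parametrization.)

A variety is of \defi{general type} if the canonical class of a smooth projective model is big. In positive dimension, such a variety is neither unirational nor covered by rational curves. Our main result is the following (Theorem \ref{thma}).

\begin{thma*}
There is an absolute constant $\varepsilon>0$ with the following property. Let $A$ be an abelian group of odd order other than $0$, $\Z/3\Z$, $\Z/5\Z$ and $(\Z/3\Z)^2$. Then every irreducible subvariety $Z \subseteq \scrH_g(A)$ with
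\[ \codim Z < \varepsilon g-1 \]
is of general type.
\end{thma*}

The point of Theorem A is that the range of codimensions is linear in $g$ and independent of $A$. Only the constant can be improved: for $A$ cyclic and $g$ odd, there is a unirational subvariety of codimension $g$ (Example \ref{exm:half}). Our $\varepsilon$ is effective, but we have made no attempt to make it large. Some groups must be excluded, since $\scrH_g(0)$ and $\scrH_g(\Z/3\Z)$ are unirational. For the other two excluded groups, one of our inequalities becomes an equality (Remark \ref{rmk:border}), and we prove nothing.

The model for this statement is the theorem of Weissauer \cite{Weissauer} that subvarieties of codimension at most $g-13$ in the moduli space of principally polarized abelian varieties are of general type. For abelian varieties with full level $N$ structure, Abramovich--V\'arilly-Alvarado \cite{AV} treat the preimage of a given subvariety for large $N$, and Brunebarbe \cite{Brunebarbe} shows that all subvarieties are of general type when $N>6g$. In contrast, Theorem A allows a single point of order $7$ as the genus grows. The Kodaira dimensions of related moduli spaces, though not of their subvarieties, have been studied by Chiodo--Eisenbud--Farkas--Schreyer \cite{CEFS}, Barros--Mullane \cite{BarrosMullane}, and Farkas--Mullane \cite{FarkasMullane}.

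We now return to parametrizations. An \defi{orbit construction} for $A$ consists of a reductive group $\mathbf G$, an invariant open subset $U$ of a representation of $\mathbf G$, a quadratic algebra $\scrS$ on the stack $[U/\mathbf G]$, and a homomorphism $A \to \Pic(\scrS)$. Each morphism $\PP^1 \to [U/\mathbf G]$ pulls these data back to a double cover $C$ and a homomorphism $A \to \Pic(C)$; the points of $\scrH_g(A)$ that arise in this way are said to be \defi{reached}. For instance, $\GL_2$ acting on the binary cubic forms with no triple root reaches all of $\scrH_g(\Z/3\Z)$, by the description of triple covers due to Miranda \cite{Miranda}. For the groups in Theorem A, nothing comes close.

\begin{thmb*}
Let $A$ and $\varepsilon$ be as in Theorem A. The points of $\scrH_g(A)$ reached by an orbit construction lie in a countable union of subvarieties of dimension at most $(2-\varepsilon)g$.
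\end{thmb*}

In the analogy above, an orbit construction reaches at most $X^{1-\varepsilon/2}$ of the expected $X$ classes. We do not claim such a count over $\Z$.

To prove Theorem A, we bound from below the degree of the canonical class of $Z$ on curves. The log cotangent bundle of $\Mbar$, with $b=2g+2$, supplies positivity, but each degenerate fiber costs $1$. We recover this cost from the fact that certain bundles on $\PP^1$ are nearly balanced along $Z$. The bundles that carry the binary quadratic forms of the classes $\lambda(a)$ just fail to suffice, and the remainder comes from the bundle of relations between two of these forms.

Several ingredients are adapted from elsewhere. Balanced bundles give inequalities for families of curves through the Maroni divisor, as in Stankova-Frenkel \cite{Stankova}, Deopurkar--Patel \cite{DP}, and van der Geer--Kouvidakis \cite{vdGK}; our Riemann--Roch computation is close to that of Chiodo \cite{Chiodo}. These divisors cannot be used directly, because $Z$ may be contained in all of them. We instead bound the imbalance along $Z$ by its codimension, using an isomonodromy argument of the kind developed by Bolibruch, Biswas--Heu--Hurtubise, and Landesman--Litt \cite{LandesmanLitt}. The resulting errors, and the conormal bundle of $Z$, are controlled by a slope estimate in the manner of Xiao \cite{Xiao}. Automorphisms of degenerate fibers are measured by their Reid--Tai age, as in Harris--Mumford \cite{HM}.

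Section 1 introduces the bundles and shows that they are nearly balanced. Section 2 reduces Theorem A to an inequality on curves. Sections 3 and 4 contain the two global estimates, and section 5 compares them fiber by fiber. Theorems A and B are deduced in section 6.

\section{Binary quadratic forms}

We first fix notation for the whole article. Let $A$ be as in Theorem A, let $b=2g+2$, and let $Z \subseteq \scrH_g(A)$ be irreducible of codimension $c$. We assume throughout that $(c+1)/b$ is less than a sufficiently small absolute constant; in particular, $b$ is large. All implied constants are absolute.

Let $A^\vee=\Hom(A,\Q/\Z)$ and $G=A^\vee \rtimes \{\pm 1\}$. We call the elements outside $A^\vee$ \defi{reflections} and label them by $A^\vee$, so that the product of two reflections is the difference of their labels. Conjugation acts on labels by maps $z \mapsto \pm z+z_0$, with sign $-$ for conjugation by a reflection. Since $|A|$ is odd, the centralizer of a reflection has order $2$, and $G$ has trivial center.

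An injection $\lambda \colon A \to \Pic(C)$ defines a connected \'etale $A^\vee$-cover $Y \to C$. The hyperelliptic involution acts by $-1$ on $\Pic^0(C)$, so $p \colon Y \to \PP^1$ is a $G$-cover. In this way a point of $\scrH_g(A)$ is the same as a $G$-cover of a smooth rational curve, branched over a set $B$ of $b$ points, whose local monodromies are reflections. The tuple of local monodromies is well defined up to simultaneous conjugation, once loops are chosen. The map $\scrH_g(A) \to M_{0,b}/S_b$ is finite.

The sets $B$ with a nontrivial automorphism form a locus of dimension at most $g<\dim Z$. So there is a smooth dense open subset $Z^\circ \subseteq Z$ over which $B$ has no automorphisms and the map to $M_{0,b}/S_b$ is unramified. It carries a family of $G$-covers.

For $a \in A \smallsetminus \{0\}$, let $V_a$ be the representation of $G$ induced from the character $a$ of $A^\vee$. It is irreducible and orthogonal, and $V_a \simeq V_{a'}$ only if $a'=\pm a$. Let
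\[ \scrE_a=(V_a \otimes p_*\scrO_Y)^G. \]
This bundle is the pushforward of $\lambda(a)$ to $\PP^1$. The invariant form on $V_a$ gives a surjection $\Sym^2 \scrE_a \to \scrO$, which is the binary quadratic form of the class $\lambda(a)$.

\begin{defn}
Fix nonzero $a_1,a_2 \in A$ with $a_1 \neq \pm a_2$. The \defi{bundle of relations} is the rank $5$ bundle
\[ \scrR=\ker(\Sym^2 \scrE_{a_1} \oplus \Sym^2 \scrE_{a_2} \to \scrO). \]
\end{defn}

The bundles $\scrE_a$ and $\scrR$ have flat connections with logarithmic poles along $B$, also in families. We call the eigenvalues of the residue the \defi{exponents}. Recall that the degree of a bundle with logarithmic connection on a curve is minus the sum of all its exponents.

Let $x$ be a local coordinate at a point of $B$. Let $e_\pm \in V_{a_1}$ and $e'_\pm \in V_{a_2}$ be orthonormal eigenvectors for the local monodromy. Then $\scrE_{a_1}$ has local basis $e_+,x^{1/2}e_-$, and $\scrR$ has local basis
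\begin{equation} \label{eq:basis}
e_+^2-e_+'^2, \quad x^{1/2}e_+e_-, \quad x^{1/2}e'_+e'_-, \quad x(e_-^2-e_+^2), \quad x(e_-'^2-e_+'^2).
\end{equation}
So the exponents are $0,\frac12$ for each $\scrE_a$, and $0,\frac12,\frac12,1,1$ for $\scrR$.

\begin{lem} \label{lem:stable}
Let $\scrV$ be $\scrE_a$ or $\scrR$. Any nonzero proper subbundle of $\scrV$ preserved by the connection has slope smaller than that of $\scrV$.
\end{lem}

\begin{proof}
For $\scrE_a$ there is no such subbundle. The bundle $\scrR$ has slope $-3b/5$, and its monodromy representation $V_{2a_1} \oplus V_{2a_2} \oplus \C$ is a sum of nonisomorphic irreducibles. So a proper flat subbundle $\scrU$ is killed by the projection to one of the three summands. None of these projections kills the first vector in \eqref{eq:basis}. Setting $x=0$, we see that the fiber of $\scrU$ lies in the span of the other four, so the exponents of $\scrU$ belong to $\{\frac12,1\}$. At most half of them equal $\frac12$, as a reflection has nonnegative trace on each summand. Thus $\scrU$ has slope at most $-3b/4$.
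\end{proof}

Shrink $Z^\circ$ so that the splitting types of $\scrR$ and of all $\scrE_a$ are constant on it.

\begin{prop} \label{prop:balanced}
Let $\scrV$ be $\scrE_a$ or $\scrR$. At a point of $Z^\circ$, the degrees of any two line bundle summands of $\scrV$ differ by at most $4(c+1)$.
\end{prop}

\begin{proof}
Otherwise two consecutive degrees differ by at least $c+2$. Let $\scrU \subset \scrV$ be the sum of the summands above this gap. By Lemma \ref{lem:stable}, the connection on $\PP^1$ does not preserve $\scrU$.

Let $z \in Z^\circ$ be the point in question. Let $\Omega$ be the restriction to the fiber $\PP^1$ of the sheaf of differentials on the total space of the family, with logarithmic poles along the branch divisor. We have an exact sequence
\begin{equation} \label{eq:KS}
0 \to T_z^*Z \otimes \scrO \to \Omega \to \omega_{\PP^1}(B) \to 0.
\end{equation}
After tensoring with $\omega_{\PP^1}$, its connecting map $H^0(\omega_{\PP^1}^2(B)) \to T_z^*Z$ is dual to the Kodaira--Spencer map. It is therefore surjective, with kernel of dimension $c$.

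Because the splitting type is constant, $\scrU$ extends to a subbundle over the whole family. Its second fundamental form restricts to a linear map $\scrU \to (\scrV/\scrU) \otimes \Omega$ that remains nonzero in $(\scrV/\scrU) \otimes \omega_{\PP^1}(B)$. Some matrix entry is then a map $\scrO(k) \to \Omega$, with $k \geq c+2$, whose composite to $\omega_{\PP^1}(B)$ is nonzero. So $H^0(\scrO(k-2))$ injects into the kernel of the connecting map of \eqref{eq:KS}. This gives $k-1 \leq c$, a contradiction.
\end{proof}

\section{Test curves}

Here we reduce Theorem A to an inequality for one-parameter families, and we record their numerical invariants. For the facts used about $\Mbar$, see Arbarello--Cornalba--Griffiths \cite{ACG}.

Let $X$ be a smooth projective variety that contains $Z^\circ$ as a dense open subset and maps to $\Mbar/S_b$. The log canonical class of $\Mbar$ is ample and descends to an ample $\Q$-divisor on $\Mbar/S_b$. Its pullback $H$ to $X$ is big and semiample. Let $X'$ be the normalization of a dominant component of $X \times_{\Mbar/S_b} \Mbar$, so that $X' \to X$ is a finite Galois cover with group contained in $S_b$. Let $D \subset X$ be the reduced divisor consisting of the branch locus of this cover and the preimage of the boundary.

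\begin{defn}
A \defi{test curve} is a smooth connected projective curve $T \subset X$ that meets $Z^\circ$ and meets $D$ transversally, at smooth points of $D$.
\end{defn}

\begin{lem} \label{lem:big}
Suppose there is $\eta>0$ such that $K_X \cdot T \geq \eta H \cdot T$ for all test curves $T$. Then $K_X$ is big.
\end{lem}

\begin{proof}
Let $n=\dim X$, and let $r>0$ be a rational number such that $K_X+rH$ is big. The class $rH$ is represented by a klt boundary. So by Birkar--Cascini--Hacon--McKernan \cite[Theorem 1.2]{BCHM}, there is a birational contraction $X \dashrightarrow X_r$ such that the transform $L$ of $K_X+rH$ is ample and $L^n=\vol(K_X+rH)$. Outside a subset of codimension $2$ in $X_r$, the inverse map is an open immersion. Hence a general complete intersection of $n-1$ divisors in a very ample multiple of $L$ is a test curve.

On a common resolution, the hypothesis and the Hodge index inequality for nef classes \cite[Theorem 1.6.1]{Lazarsfeld} give
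\[ L^n \geq \eta\, H \cdot L^{n-1} \geq \eta (H^n)^{1/n}(L^n)^{(n-1)/n}. \]
Thus $\vol(K_X+rH) \geq \eta^nH^n>0$. Volume is continuous, so the same bound holds at the infimum $r_0$ of such $r$. Since bigness is an open condition, $r_0=0$.
\end{proof}

From now on we fix a test curve $T$. Let $T'$ be a component of its preimage in $X'$, and let $\pi \colon \scrC \to T'$ be the family of stable $b$-pointed rational curves. We write $B$ also for the sum of the $b$ sections, $K$ for the relative canonical class, and $\omega=K+B$. The class $\omega$ is nef, of degree $b-2$ on fibers. All degrees on $T'$ and intersection numbers on $\scrC$ are divided by the degree of $T' \to T$, so they are unchanged by further base change; degrees on fibers and their components are the usual ones. Let $\Phi$ be the multiple of the fiber class with $\Phi \cdot \omega=b-2$.

For each $t \in T \cap D$, choose a point of $T'$ above it, with ramification index $e$ and local parameter $s$ such that $s^e$ is a parameter on $T$. Denote the fiber there by $\scrC_t$. A node $\nu$ of $\scrC_t$ has local equation $xy=s^{e\delta}$, and we call $\delta=\delta_\nu \in \Q_{>0}$ its \defi{thickness}. The node separates the fiber into a \defi{small side}, with $i=i_\nu \leq b/2$ marked points, and a \defi{large side} (choosing arbitrarily if $i=b/2$). Put
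\[ \psi_\nu=\frac{i(b-i)}{b-1}, \qquad \kappa_t=\sum_{\nu \in \scrC_t} \delta_\nu(\psi_\nu-1), \qquad \kappa=\sum_{t \in T \cap D} \kappa_t. \]
Note that $i/5 \leq \psi_\nu-1$ and $\psi_\nu \leq i$. A sum over $\nu$ with no further indication runs over the nodes of all the fibers $\scrC_t$. The standard relations on $\Mbar$ read
\begin{equation} \label{eq:numerics}
B^2=-\sum_\nu \delta_\nu\psi_\nu, \qquad K^2=-\sum_\nu \delta_\nu, \qquad \omega \cdot B=0, \qquad \omega^2=\omega \cdot K=H \cdot T=\kappa.
\end{equation}

By Abhyankar's lemma, after a further finite base change the $G$-cover of the generic fiber extends to a normal $G$-cover $p \colon \scrY \to \scrC$ whose branch divisor is $B$. The definitions of section 1 then give reflexive sheaves $\scrE_a$ and $\scrR$ on $\scrC$; tensor operations are always followed by taking the reflexive hull.

\begin{lem} \label{lem:slope}
Let $\scrV$ be $\scrO$, $\scrE_a$, $\scrR$, or the dual of one of these, and let $M$ be a Weil divisor on $\scrC$. Then every subsheaf of $\pi_*\scrV(M)$ has slope at most $M \cdot \omega/(b-2)$.
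\end{lem}

\begin{proof}
It is enough to treat a semistable subsheaf $\scrU$, of slope $\mu$ say. Away from the nodes, $p^*\scrV$ embeds in a direct sum of copies of $p^*\scrO(kB)$ for some $k$. So the pullback of $\scrU$ has a nonzero map to $\scrO(p^*(M+kB))$. The bundle $\Sym^m \scrU$ is semistable, so it is generated by global sections after a twist of degree $-m\mu+o(m)$. Therefore $p^*(M+kB-\mu\Phi)$ is pseudoeffective. Now intersect with the nef class $p^*\omega$ and use $\omega \cdot B=0$.
\end{proof}

\section{Ages}

This section gives a first lower bound for $K_X \cdot T$ (Proposition \ref{prop:cotangent}). It makes no use of the $G$-cover, and we work on $T'$ before any further base change.

The pullback of the log cotangent bundle of $\Mbar$ to $T'$ is $\scrQ=\pi_*\scrO(K+\omega)$, of rank $b-3$ and degree $\kappa$. Fix $t \in T \cap D$. Let $\sigma$ be the generator of the inertia group with $\sigma^*s=\zeta s$, where $\zeta=\exp(2\pi\sqrt{-1}/e)$. Choose a local basis of $\scrQ$ with $\sigma^*q_k=\zeta^{m_k}q_k$ and $0 \leq m_k<e$. The \defi{age} at $t$ is
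\[ \alpha_t=\sum_k m_k/e. \]

For a component $v$ of $\scrC_t$, let $\val(v)$ be its number of special points (nodes and marked points). Taking residues at the nodes gives an exact sequence
\begin{equation} \label{eq:pieces}
0 \to \bigoplus_v Q_v \to \scrQ/s\scrQ \to \bigoplus_\nu \C \to 0,
\end{equation}
where $Q_v$, of dimension $\val(v)-3$, is the space of quadratic differentials on $v$ with at most simple poles at the special points. So $\alpha_t$ is a sum of nonnegative contributions from the $\sigma$-orbits of components and of nodes. We say that a component or node is \defi{moved} if $\sigma$ does not map it to itself. A component is \defi{rotated} if $\sigma$ maps it to itself by a nontrivial automorphism.

\begin{lem} \label{lem:ages}
The following statements hold.
\begin{enumerate}
\item[(a)] An orbit of moved summands of \eqref{eq:pieces}, of length $k$ and total dimension $kd$, contributes at least $(k-1)d/2 \geq kd/4$ to $\alpha_t$.
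\item[(b)] A rotated component $v$ with $\val(v) \geq 5$ contributes at least $(\val(v)-3)/10$.
\item[(c)] The sum of $\val(v)-2$ over all moved or rotated components is $O(\kappa_t+\alpha_t+1)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the eigenvalues form $d$ cosets of the $k$th roots of unity.

For (b), let $d=\val(v)-3 \geq 2$ and let $n \leq d+3$ be the order of the rotation. In a coordinate $u$ in which the rotation is linear, $Q_v$ has a basis of eigenvectors $q,uq,\dots,u^{d-1}q$. If $d \geq n$, the contribution is at least $\lfloor d/n \rfloor (n-1)/2 \geq d/8$. If $d<n$, it is at least $d(d-1)/2n \geq d/10$.

For (c), we use the following observation:
\begin{equation} \label{eq:thick}
\text{if $\sigma^k$ acts on the two components at $\nu$ with orders $n,n'$, then } k\delta_\nu \in \frac{1}{nn'}\Z.
\end{equation}
Indeed, by the equation $xy=s^{e\delta}$, the product of the eigenvalues on $x$ and $y$ is $\zeta^{ke\delta}$.

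Now $\sigma$ fixes a vertex or an edge of the dual tree. With at most two exceptions, a moved component has its own moved node, pointing toward this vertex or edge. So by (a), the moved components account for at most $4\alpha_t+2$. By (b), the rotated components with $\val(v) \geq 5$ account for $O(\alpha_t)$.

It remains to count the rotated $v$ with $\val(v) \leq 4$. Those containing a moved node number at most $2\alpha_t$, by (a). For each of the others, choose a node $\nu$ on $v$ and let $v'$ be the other component at $\nu$. If $v'$ is rotated and $\val(v') \geq 5$, then $\nu$ is one of the two fixed points on $v'$, and this happens $O(\alpha_t)$ times. Otherwise $\delta_\nu \geq 1/16$ by \eqref{eq:thick}, and this happens $O(\kappa_t)$ times.
\end{proof}

\begin{prop} \label{prop:cotangent}
We have
\[ K_X \cdot T \geq \sum_{t \in T \cap D}(\kappa_t+\alpha_t-1)-O\Bigl(\frac cb\Bigr)\sum_{t \in T \cap D}(\kappa_t+\alpha_t+1). \]
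\end{prop}

\begin{proof}
Near $T$, the cover $X' \to X$ is obtained locally by taking a root of an equation of $D$. So logarithmic forms on $\Mbar$ pull back to give a Galois equivariant map
\[ \phi \colon \scrQ \to \Omega_X(\log D)|_{T'}. \]
Since $T$ meets $Z^\circ$, this map is generically surjective with kernel of rank $c$. The target has a local basis fixed by $\sigma$, so $\phi(q_k)$ is divisible by $s^{m_k}$. Thus $\phi$ extends to the bundle $\scrQ^+ \supseteq \scrQ$ with local bases $s^{-m_k}q_k$ at all points above $D$. This bundle has degree $\sum_t(\kappa_t+\alpha_t)$.

As a rational section of $\scrO(K+\omega)$, each $s^{-m_k}q_k$ is invariant under $\sigma$ and has a pole of order less than $e$ along each component of the fiber. Along a component that $\sigma$ fixes pointwise, an invariant section has order divisible by $e$, so there is no pole. Hence $\scrQ^+ \subseteq \pi_*\scrO(K+\omega+\Gamma)$, where $\Gamma$ is the sum of $e\,v$ over all moved or rotated components $v$. The degree of $\omega$ on $v$ is $\val(v)-2$. By Lemmas \ref{lem:slope} and \ref{lem:ages}(c), the kernel of $\phi$ on $\scrQ^+$ therefore has degree at most
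\[ c\,\frac{2\kappa+\Gamma \cdot \omega}{b-2}=O\Bigl(\frac cb\Bigr)\sum_t(\kappa_t+\alpha_t+1). \]
The image of $\phi$ has degree at most $K_X \cdot T+\#(T \cap D)$, and the result follows.
\end{proof}

\section{Two inequalities}

We next turn Proposition \ref{prop:balanced} into two inequalities among the thicknesses of the nodes (Proposition \ref{prop:theta}).

For a node $\nu$, let $\gamma_\nu \in G$ be the monodromy around its vanishing cycle in a nearby fiber, defined up to conjugacy. It is a reflection if $i_\nu$ is odd and belongs to $A^\vee$ if $i_\nu$ is even. A side of $\nu$ is \defi{constant} if the monodromy of the corresponding part of a nearby fiber is generated by one reflection. A node is \defi{solitary} if it is the only node of its fiber.

Write $\|\cdot\|$ for the distance to the nearest integer. Write $\EE$ for the average over $a \in A \smallsetminus \{0\}$ with equal weights, except that for $A=\Z/9\Z$ we give weight $1/4$ to each element of order $3$ and weight $1/12$ to each generator. With $i=i_\nu$, define
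\begin{align*}
\beta_\nu&=\begin{cases}
2\,\EE\,\|\la a,\gamma_\nu \ra+i/4\|^2, & \text{if $i$ is even;} \\
9/8, & \text{if $i=3$ and $\nu$ is solitary with a constant side;} \\
1/8, & \text{otherwise;}
\end{cases} \\
\beta'_\nu&=\begin{cases}
14/5, & \text{if $i=2$, $\gamma_\nu$ is trivial, and $\nu$ is solitary;} \\
6/5, & \text{if $i=4$ and $\gamma_\nu$ is trivial;} \\
-5/4, & \text{otherwise.}
\end{cases}
\end{align*}
Finally, put
\[ P_t=\sum_{\nu \in \scrC_t}\delta_\nu\Bigl(\frac{\psi_\nu}{8}-\beta_\nu\Bigr), \qquad
P'_t=\sum_{\nu \in \scrC_t}\delta_\nu\Bigl(\frac{7\psi_\nu}{10}-\beta'_\nu\Bigr). \]

\begin{prop} \label{prop:theta}
Both $\sum_t P_t$ and $\sum_t P'_t$ are at least $-O((c+1)\kappa/b)$.
\end{prop}

\begin{proof}
Make a base change such that $\scrY \to \scrC$ is defined and each node has equation $xy=s^n$ with $n=n_\nu$ even. Let $\scrV$ be $\scrE_a$ or $\scrR$. Let $r$ be its rank, $\rho_1,\dots,\rho_r$ its exponents, $\rho$ their mean, and $W=\sum_k(\rho_k-\rho)^2$. Thus
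\[ (r,\rho,W)=(2,\tfrac14,\tfrac18) \text{ for } \scrE_a, \qquad (r,\rho,W)=(5,\tfrac35,\tfrac7{10}) \text{ for } \scrR. \]
For a sheaf $\scrF$ on $\scrC$, write $d(\scrF)=\deg \det R\pi_*\scrF$. We will compute $d$ for a twist of $\scrV$, increase it by local modifications, and then bound it from above.

\emph{Step 1: the twist.} Let $M$ be a Weil divisor whose degree on fibers is within $1/2$ of $\rho b-1$. Let $m_\nu$ be its degree on the small side of $\nu$, and put $x_\nu=m_\nu-\rho i_\nu$. Adding that side to $M$ changes $m_\nu$ by $-1/n_\nu$ and leaves the other $m_{\nu'}$ unchanged. So we may prescribe the $m_\nu \in \frac12\Z$ freely. We choose them as follows.
\begin{itemize}
\item For $\scrE_a$ and $i_\nu$ even, we take $x_\nu=-1/2$.
\item In all other cases, we take $m_\nu \in \Z$ with $-1<x_\nu \leq 0$.
\end{itemize}
Let $\scrF=\scrV(M)$, and let $h^0,h^1$ be the dimensions of its cohomology on the generic fiber. By Proposition \ref{prop:balanced},
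\begin{equation} \label{eq:h0h1}
h^0+h^1=O(c+1).
\end{equation}

\emph{Step 2: Riemann--Roch.} Reflexive sheaves on $\scrC$ are vector bundles on the associated smooth orbifold. The pullback of $\scrE_a$ to $\scrY$ is the kernel of a surjection from $V_a \otimes \scrO$ to the structure sheaf of the reduced ramification divisor. So numerically, the orbifold Chern character of $\scrE_a$ is $1+\exp(-B/2)$. From the definition of $\scrR$, it follows that $\ch(\scrV)=\sum_k \exp(-\rho_kB)$ in both cases.

Near $\nu$, the sheaf $\scrF$ is given by a representation of the local fundamental group $\Z/n\Z$. Its eigenvalues $\exp(2\pi\sqrt{-1}\,\xi_{\nu k})$ are those of $\gamma_\nu$, multiplied by $(-1)^{2m_\nu}$. The orbifold Riemann--Roch theorem \cite{Kawasaki} is the usual formula with a correction at each singular point. At $xy=s^n$, each eigenvalue contributes $-nf(\xi)/2$ \cite[\S 9]{Reid}, where
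\[ f(\xi)=\{\xi\}(1-\{\xi\})=\tfrac14-\|\xi-\tfrac12\|^2. \]
With $L=M-\rho B-K/2$, we obtain
\[ d(\scrF)=\frac W2 B^2+\frac r2\Bigl(L^2-\frac{K^2}4\Bigr)-\frac12\sum_\nu \delta_\nu\sum_k f(\xi_{\nu k}). \]

Write $L \equiv \theta\omega+\mu\Phi+L_0$, where $L_0$ is vertical and $L_0 \cdot \omega=0$. Then $\theta=O(1/b)$ and $r\theta(b-2)=h^0-h^1$. The degree of $L_0$ on the small side of $\nu$ is $y_\nu=x_\nu+\frac12-\theta(i_\nu-1)$. The small sides form an orthogonal basis of the vertical divisors modulo fibers, with self-intersections $-1/n_\nu$ before normalization. Hence $L_0^2=-\sum_\nu \delta_\nu y_\nu^2$, and
\[ L^2=2\theta\mu(b-2)-\sum_\nu \delta_\nu(x_\nu+\tfrac12)^2+O(\kappa/b). \]
Using \eqref{eq:numerics}, we conclude that
\begin{equation} \label{eq:RR}
d(\scrF)=\mu(h^0-h^1)-\frac12\sum_\nu \delta_\nu(W\psi_\nu-\ell_\nu)+O(\kappa/b),
\end{equation}
where $\ell_\nu=-rx_\nu(x_\nu+1)-\sum_k f(\xi_{\nu k})$.

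For $\scrE_a$, we find $\ell_\nu=\frac38-\frac14=\frac18$ when $i$ is odd, and $\ell_\nu=2\|\la a,\gamma_\nu \ra+i/4\|^2$ when $i$ is even. For $\scrR$, we always have $\ell_\nu \geq -\frac54$. If moreover $\gamma_\nu$ is trivial, then $(x_\nu,\ell_\nu)=(-\frac15,\frac45)$ for $i=2$ and $(x_\nu,\ell_\nu)=(-\frac25,\frac65)$ for $i=4$.

\emph{Step 3: modifications.} Let $\nu$ be a solitary node with a constant side $v$. The cover is unramified along $v$, so over an analytic neighborhood of $v$ it is a disjoint union of copies of the double cover. On this neighborhood $\scrV=\bigoplus_k \scrO(-\rho_kB)$, as in \eqref{eq:basis}; here $\scrO(-B/2)$ is the anti-invariant part of the double cover. Suppose that one of the resulting summands of $\scrF$ has degree $j$ on $v$. The Cartier divisor $nv$ and the class $K$ both have degree $-1$ on $v$. So by Riemann--Roch, twisting this summand by $nv$ increases $d$ by $\delta_\nu j$, and twisting it by $-nv$ increases $d$ by $-\delta_\nu(j+1)$. (We make the same change in every fiber above $t$.) We do so in three cases.
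\begin{itemize}
\item For $\scrR$, if $i=2$ and $\gamma_\nu$ is trivial, then the small side is constant and $m_\nu=1$. The summand of exponent $0$ has $j=1$, and we gain $\delta_\nu$.
\item For $\scrE_a$, if $i=3$ and the small side is constant, then $m_\nu=0$. The summand of exponent $\frac12$ has $j=-3/2$, and we gain $\delta_\nu/2$.
\item For $\scrE_a$, if $i=3$ and only the large side is constant, then the summand of exponent $\frac12$ has $j=-b/4+O(1)$. We gain $\delta_\nu(b/4+O(1))$.
\end{itemize}
Let $\scrF'$ be the modified sheaf, and let $\Gamma$ be the sum of the divisors $nv$ that were used. Then $\scrF(-\Gamma) \subseteq \scrF' \subseteq \scrF(\Gamma)$. Moreover $\Gamma \cdot \omega \leq O(\kappa)+b\delta^*$, where $\delta^*$ is the sum of the $\delta_\nu$ in the third case.

\emph{Step 4: the upper bound.} By relative duality, the dual of $R^1\pi_*\scrF'$ is $\pi_*(\scrF'^\vee(K))$. Therefore
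\[ d(\scrF') \leq \deg \pi_*\scrF'+\deg \pi_*(\scrF'^\vee(K)). \]
We have $M \cdot \omega=\mu(b-2)+O(\kappa)$. So Lemma \ref{lem:slope} and \eqref{eq:h0h1} give
\begin{align*}
d(\scrF') &\leq h^0\,\frac{(M+\Gamma) \cdot \omega}{b-2}+h^1\,\frac{(K-M+\Gamma) \cdot \omega}{b-2} \\
&=\mu(h^0-h^1)+O((c+1)\kappa/b)+O((c+1)\delta^*).
\end{align*}
Compare this with \eqref{eq:RR}. The terms in $\mu$ cancel. Since $(c+1)/b$ is small, the gain in the third case exceeds the error $O((c+1)\delta^*)$ by at least $\delta^*/2$. Hence
\[ \sum_\nu \delta_\nu(W\psi_\nu-\ell_\nu) \geq -O((c+1)\kappa/b) \]
holds even after $\ell_\nu$ is increased at the modified nodes, by $2$ for $\scrR$ and by $1$ for $\scrE_a$. For $\scrR$, this gives the bound on $\sum_t P'_t$. For $\scrE_a$, averaging over $a$ gives the bound on $\sum_t P_t$.
\end{proof}

\section{Degenerate fibers}

In view of Propositions \ref{prop:cotangent} and \ref{prop:theta}, we would like the quantity
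\[ S_t=\kappa_t+\alpha_t-4P_t=\alpha_t+\sum_{\nu \in \scrC_t}\delta_\nu\Bigl(\frac{\psi_\nu}2-1+4\beta_\nu\Bigr) \]
to exceed $1$ for every $t$. We show that it does, with two exceptions (Proposition \ref{prop:local}). The hypothesis on $A$ enters through the following lemma.

\begin{lem} \label{lem:average}
Let $\gamma \in A^\vee$ have order $n>1$. Then
\[ \EE\,\|\la a,\gamma \ra\|^2 \geq \frac1{18}, \qquad \EE\,\|\la a,\gamma \ra+\tfrac12\|^2 \geq \frac1{20}, \qquad 4n\,\EE\,\|\la a,\gamma \ra+\tfrac12\|^2 \geq \frac{23}{21}. \]
\end{lem}

\begin{proof}
Suppose first that $A \neq \Z/9\Z$, and let $N=|A| \geq 7$. As $a$ runs over $A$, the values $\la a,\gamma \ra$ are equidistributed in $\frac1n\Z/\Z$. So the first average is at least $(n^2-1)/12n^2 \geq 2/27$, and
\begin{equation} \label{eq:average}
\EE\,\|\la a,\gamma \ra+\tfrac12\|^2=\frac{N-3+2N/n^2}{12(N-1)} \geq \frac1{18}.
\end{equation}
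This settles the third bound when $n \geq 5$. When $n=3$, we have $N \geq 15$, and the third quantity is $(11N/9-3)/(N-1) \geq 23/21$.

For $A=\Z/9\Z$, we have $\la a,\gamma \ra=\pm 1/3$ with probability $1/2$, which gives the first bound. The second average is $5/36$ for $n=3$ and $17/324$ for $n=9$.
\end{proof}

Put $u_\nu=i_\nu/2-1+4\beta_\nu$. By Lemma \ref{lem:average}, we have the following lower bounds.
\begin{equation} \label{eq:table}
\begin{array}{c|cccccc}
i_\nu & 2 & 2 & 3 & 4 & 4 & \geq 5 \\
\gamma_\nu & \text{trivial} & \text{nontrivial} & & \text{trivial} & \text{nontrivial} & \\ \hline
u_\nu \geq & 2 & 2/5 & 1 & 1 & 13/9 & 2
\end{array}
\end{equation}
It follows that $\psi_\nu/2-1+4\beta_\nu \geq (\psi_\nu-1)/4$. Indeed, for $i \leq 4$ we use the table and $\psi_\nu=i+O(1/b)$, and for $i \geq 5$ we use $\psi_\nu \geq 3$. Therefore
\begin{equation} \label{eq:Slower}
S_t \geq \alpha_t+\kappa_t/4.
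\end{equation}

\begin{prop} \label{prop:local}
There is an absolute constant $\eta_0>0$ such that each $t \in T \cap D$ satisfies one of the following:
\begin{enumerate}
\item[(i)] $S_t \geq 1+\eta_0$; or
\item[(ii)] $S_t \geq 1-O(1/b)$, and $\scrC_t$ has a solitary node $\nu$ with $i_\nu \in \{2,4\}$, with $\gamma_\nu$ trivial, and with $\delta_\nu \geq 1/4$.
\end{enumerate}
\end{prop}

\begin{proof}
We may suppose that $S_t \leq 2$. Then $\alpha_t \leq 2$ and $\kappa_t \leq 8$ by \eqref{eq:Slower}.

\emph{Step 1: the shape of the fiber.} By Lemma \ref{lem:ages}(b), a rotated component has $\val(v) \leq 23$, so its rotation has order at most $23$. By Lemma \ref{lem:ages}(a), $\sigma$ does not exchange the two sides of a node, since otherwise $\alpha_t \geq (b-4)/4$. If $\nu$ is moved, then so is everything on its small side, and $(i_\nu-1)/4 \leq \alpha_t$. If $\nu$ is not moved, then $\delta_\nu \geq 23^{-2}$ by \eqref{eq:thick}, and $\delta_\nu i_\nu/5 \leq \kappa_t$. In both cases $i_\nu=O(1)$.

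Let $v_0$ be the component that lies on the large side of every node. It is not moved, and $\val(v_0)$ is at least a constant times $b$, so $\sigma$ fixes it pointwise. Call the nodes on $v_0$ \defi{principal}. There is at least one: otherwise the fiber is smooth and $\sigma=1$, contrary to $t \in D$. Every $\delta_\nu$ is bounded below by a positive absolute constant, by \eqref{eq:thick}, because orbits of nodes have length at most $5$ and the components other than $v_0$ have $O(1)$ special points. So there are $O(1)$ nodes, all but $O(1)$ marked points lie on $v_0$, and
\begin{equation} \label{eq:Slimit}
S_t=\alpha_t+\sum_{\nu \in \scrC_t}\delta_\nu u_\nu+O(1/b).
\end{equation}

\emph{Step 2: monodromy.} Three marked points on $v_0$ define a $\sigma$-invariant coordinate $x$ on the nearby fibers. A small loop around $t$ in $T$ moves the branch points by a braid supported in disjoint discs, one around each principal node. The point of $\scrH_g(A)$ returns to itself, so this braid acts on the tuple of reflections as conjugation by some $h \in G$. The element $h$ commutes with the reflections at all marked points of $v_0$. Thus either $h=1$, or $h$ is a reflection and all these reflections equal $h$. We draw two consequences.

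First, let $\nu$ be principal with $i=2$, and suppose $\gamma_\nu$ has order $n>1$. The braid in its disc consists of $2\delta_\nu$ half twists. Each half twist translates the two labels by their difference $\pm\gamma_\nu$. Conjugation by a reflection would negate this difference, so $h=1$ and $n \mid 2\delta_\nu$. By Lemma \ref{lem:average},
\begin{equation} \label{eq:twin}
\delta_\nu u_\nu \geq 4n\,\EE\,\|\la a,\gamma_\nu \ra+\tfrac12\|^2 \geq 23/21.
\end{equation}

Second, let $\nu$ be solitary with $i=3$ and $\delta_\nu=1/m$ for an integer $m$. The $m$th power of the braid is the full twist, which conjugates the three reflections by the reflection $\gamma_\nu$. If $h=1$, the three reflections therefore equal $\gamma_\nu$, and the small side is constant. If $h \neq 1$, the large side is constant. In either case
\begin{equation} \label{eq:triple}
\beta_\nu=9/8 \quad \text{and} \quad u_\nu=5.
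\end{equation}

\emph{Step 3: one principal node.} Let $\nu$ be principal, of thickness $\delta$ with denominator $n$. Let $v \neq v_0$ be the other component at $\nu$, and put $w=\val(v)-1$. After an invariant change of $x$, the function $z=x/s^{e\delta}$ is a coordinate on $v$ with $\nu$ at infinity. So $\sigma$ acts on $v$ with order $n$, and $w \geq n$. If $z_1,\dots,z_w$ are the finite special points, then $Q_v$ has the basis $z^{w-2-k}\,dz^2/\prod_j(z-z_j)$ for $1 \leq k \leq w-2$. Hence $v$ contributes
\[ \sum_{k=1}^{w-2}\{k\delta\} \]
to the age. Let $\alpha_\nu$ be the contribution of $v$ together with its nodes other than $\nu$.

If $i=2$, then $\delta \geq 1/2$, and $\delta u_\nu \geq 1$ by \eqref{eq:table} and \eqref{eq:twin}. If $i \geq 3$, we claim that
\begin{equation} \label{eq:claim}
\delta+\alpha_\nu \geq 1, \text{ unless $i=w=3$ and $\delta=\alpha_\nu=1/3$.}
\end{equation}
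We may assume $\delta<1$, so $n \geq 2$. If $w>n$, then $\alpha_\nu \geq (n-1)/2$, which suffices. If $w=n$, the points $z_j$ form one orbit. If they are nodes, then again $\alpha_\nu \geq (n-1)/2$, by Lemma \ref{lem:ages}(a). If they are marked points, then $n=i \geq 3$ and $\delta+\alpha_\nu=(n-3)/2+2\delta$. This proves \eqref{eq:claim}.

\emph{Step 4: conclusion.} By Step 3, each principal node has $\delta_\nu u_\nu+\alpha_\nu \geq 2/3$. So if there are two principal nodes, (i) follows from \eqref{eq:Slimit}. Suppose there is only one. If the fiber has another node, then the exception in \eqref{eq:claim} does not occur. The principal node then gives at least $1$, the other node gives at least a positive absolute constant, and (i) holds.

There remains the case of a solitary node $\nu$. If $i \geq 5$, or if $i=4$ and $\gamma_\nu$ is nontrivial, then $\delta u_\nu+\alpha_\nu \geq 1+4\delta/9$. If $i=2$ and $\gamma_\nu$ is nontrivial, we use \eqref{eq:twin}. If $i=3$, then $n \leq 3$, and there are three possibilities: $\delta \geq 4/3$; or $\delta=\alpha_\nu=2/3$; or $\delta \in \{1,\frac12,\frac13\}$ and \eqref{eq:triple} applies. In each, $\delta u_\nu+\alpha_\nu \geq 4/3$. So (i) holds in all these cases. Otherwise $i \in \{2,4\}$ and $\gamma_\nu$ is trivial. Then $\delta \geq 1/4$ and $\delta u_\nu+\alpha_\nu \geq 1$, which is (ii).
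\end{proof}

\begin{rmk} \label{rmk:border}
By the equality in \eqref{eq:average}, the middle term of \eqref{eq:twin} is $(N-2)/3$ when $A$ has prime order $N$. It equals $1/3$ for $\Z/3\Z$, and it equals $1$ for both $\Z/5\Z$ and $(\Z/3\Z)^2$.
\end{rmk}

\section{Proof of Theorems A and B}

The fibers of type (ii) are exactly the ones for which the bundle of relations helps. Taking it into account completes the proof.

\begin{thm} \label{thma}
There are absolute constants $\varepsilon,\eta>0$ such that if $c<\varepsilon g-1$, then $K_X \cdot T \geq \eta H \cdot T$ for every test curve $T$. In particular, $Z$ is of general type.
\end{thm}

\begin{proof}
For a small absolute constant $\tau \in (0,1)$, put
\[ S'_t=S_t-\tau(P'_t-4P_t)=\kappa_t+\alpha_t-4(1-\tau)P_t-\tau P'_t. \]
We have $P'_t-4P_t=O(\kappa_t)=O(S_t)$ by \eqref{eq:Slower}. So we may fix $\tau$ such that $S'_t \geq S_t/2$ for all $t$, and $S'_t \geq 1+\eta_0/2$ in case (i) of Proposition \ref{prop:local}. In case (ii), the pair $(\beta_\nu,\beta'_\nu)$ is $(\frac12,\frac{14}5)$ for $i=2$ and $(0,\frac65)$ for $i=4$. In both instances,
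\[ P'_t-4P_t \leq \delta_\nu\Bigl(\frac i5+4\beta_\nu-\beta'_\nu\Bigr)=-\frac25\delta_\nu \leq -\frac1{10}. \]
Since $b$ is large, this gives $S'_t \geq 1+\tau/20$.

Thus $S'_t-1$ is always at least a positive absolute constant, and $S'_t \geq (\kappa_t+\alpha_t)/8$. It follows that
\[ S'_t-1 \geq 2\eta(\kappa_t+\alpha_t+1) \]
for all $t \in T \cap D$, with $\eta>0$ absolute. Propositions \ref{prop:cotangent} and \ref{prop:theta} now yield
\begin{align*}
K_X \cdot T &\geq \sum_t(S'_t-1)-O\Bigl(\frac{c+1}b\Bigr)\sum_t(\kappa_t+\alpha_t+1) \\
&\geq \Bigl(2\eta-O\Bigl(\frac{c+1}b\Bigr)\Bigr)\sum_t(\kappa_t+\alpha_t+1).
\end{align*}
For $\varepsilon$ small enough, the right-hand side is at least $\eta\kappa=\eta H \cdot T$. By Lemma \ref{lem:big}, the class $K_X$ is big.
\end{proof}

\begin{proof}[Proof of Theorem B]
A morphism $\PP^1 \to [U/\mathbf G]$ consists of a $\mathbf G$-bundle and a section of the associated vector bundle that takes values in $U$. By Grothendieck's classification \cite{Grothendieck}, there are countably many $\mathbf G$-bundles on $\PP^1$ up to isomorphism. For each of them, the sections that give a point of $\scrH_g(A)$ form an open subset of a vector space. If this subset is nonempty, the closure of its image is unirational, so it is either a point or not of general type. By Theorem A, its dimension is at most $(2g-1)-(\varepsilon g-1)$.
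\end{proof}

\begin{rmk}
Lang's conjecture predicts that rational points over a number field $k$ are not dense on a variety of general type of positive dimension. If so, then by Theorem A the pairs $(C,\lambda)$ defined over $k$ lie in a closed subset of $\scrH_g(A)$ of dimension at most $(2-\varepsilon)g$.

Also, Theorem A holds for every finite abelian group whose odd part satisfies the hypothesis. Indeed, restricting $\lambda$ gives a finite map of moduli spaces, and a finite cover of a variety of general type is of general type.
\end{rmk}

We finish by showing that the linear range in Theorem A has the right order of magnitude.

\begin{exm} \label{exm:half}
Let $A$ be cyclic and let $g=2m-1 \geq 3$. Fix a double cover $E \to \PP^1$ of genus $1$ and an injection $A \hookrightarrow \Pic(E)$. Pulling back along a general map $\PP^1 \to \PP^1$ of degree $m$ gives a hyperelliptic curve $C$ of genus $g$. The local monodromies of $C \to E$ generate $S_m$, so this map factors through no nontrivial isogeny, and $\Pic^0(E) \to \Pic^0(C)$ is injective. A given $C$ has only finitely many maps of degree $m$ to $E$ that commute with the involutions. We therefore obtain a unirational subvariety of $\scrH_g(A)$ of dimension $(2m+1)-3=g-1$, and so of codimension $g$.
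\end{exm}

This example corresponds to the exponent $1/2$ in the constructions over $\Z$. We do not know whether, as $N$ and $g$ grow, a unirational subvariety of $\scrH_g(\Z/N\Z)$ can have dimension larger than $(1+o(1))g$.

\end{document}
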